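\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbbm{1}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\BAR}{\mathrm{Bar}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\lot}{\otimes^{\mathbb L}}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}

\begin{document}

\title{Loops and homology of diagram algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E40, 20J06; Secondary 20B30}
\keywords{Homology of algebras, Brauer algebra, walled Brauer algebra, partition algebra}

\begin{abstract}
Boyde showed that a diagram algebra has the homology of its group of permutation diagrams when certain left ideals are generated by idempotents. For algebras arising from triangular categories, we remove this hypothesis and identify the resulting correction term. We apply this to the Brauer algebra $\Br_{2n}(\delta)$, the walled Brauer algebra $\Br_{n,n}(\delta)$ and the partition algebra $\mathrm P_n(\delta)$. Their homology agrees with group homology up to degree $2n-2$, twice the known range, and this is sharp. It agrees in all degrees if and only if $\delta$ and $n(n-1)$ generate the unit ideal. For every ground ring and parameter we find the first degree in which the two differ, and we identify the difference, in all degrees, with the twisted homology of an explicit space.
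\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative unital ring. The homology of an augmented $R$-algebra $A$ is $\Tor^A_*(\one,\one)$, where $\one$ is the trivial module. A diagram algebra retracts onto the group algebra $RG$ of its permutation diagrams. Thus $H_*(G;R)$ is a summand of its homology, and the problem is to find the complement.

The main theorem of Boyde \cite[Theorem 1.11]{Boy1} shows that the complement vanishes if certain left ideals, indexed by link states, are generated by idempotents. This covers Brauer algebras on an odd number of strands. It also recovers Sroka's theorem on odd Temperley--Lieb algebras \cite{Sro}, and the theorem of Boyd, Hepworth and Patzt \cite{BHP1} on Brauer algebras with invertible parameter $\delta$. When the number of strands is even and $\delta$ is not invertible, the idempotents for link states without defects are missing. The theorem then computes only the homology of the quotient by the diagrams with no left-to-right connections.

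For Temperley--Lieb algebras, this remaining case was treated by Boyd, Boyde, Randal-Williams and Sroka \cite{BBRS}. Here we prove a version of Boyde's theorem which needs no hypothesis on idempotents (Theorem \ref{main}), and we use it to treat three non-planar families.

\subsection{Applications}

Throughout, $n\ge1$ and $\delta\in R$ are arbitrary, and $A_n$ is one of the following algebras, which are defined in Section \ref{algebras}.
\[
\begin{array}{l|cccc}
 & A_n & G_n & K_n & \Gamma\\ \hline
\text{Brauer} & \Br_{2n}(\delta) & \Sigma_{2n} & \Sigma_2\wr\Sigma_n & O(2)\\
\text{walled Brauer} & \Br_{n,n}(\delta) & \Sigma_n\times\Sigma_n & \Sigma_n & SO(2)\\
\text{partition} & \mathrm P_n(\delta) & \Sigma_n & \Sigma_n & 1
\end{array}
\]
Here $G_n$ is the group of permutation diagrams, and the other two groups will appear in the answers. For $\Sigma_r$, or a wreath product with $\Sigma_r$, we write $\sgn$ for the sign character of $\Sigma_r$. The retraction induces a split surjection
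\[
\rho_q\colon\Tor_q^{A_n}(\one,\one)\longrightarrow H_q(G_n;R).
\]
In each family, the best earlier result known to us for general $\delta$ is that $\rho_q$ is an isomorphism for $q\le n-1$. This is due to Boyd--Hepworth--Patzt \cite{BHP1} for Brauer algebras, to Fisher--Graves \cite{FG} for walled Brauer algebras, and to Boyde \cite{Boy2}, improving on \cite{BHP2}, for partition algebras. The authors of \cite{BHP1} ask whether their range is sharp. For even numbers of strands greater than two, this is recorded as open in \cite{FG}.

\subsubsection{Sharp ranges}

The first theorem answers that question.

\begin{theorem}\label{range}
The map $\rho_q$ is an isomorphism for $q\le 2n-2$. The kernel of $\rho_{2n-1}$ is $R/(2,\delta)$ if $n\ge2$, and $R/(\delta)$ if $n=1$.
\end{theorem}

We can also give the optimal range for each individual ring and parameter.

\begin{theorem}\label{exact}
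The map $\rho_q$ is an isomorphism for all $q$ if and only if $(\delta,\,n(n-1))=R$. If this condition fails and $n\ge2$, then the least $q$ for which $\rho_q$ is not an isomorphism is
\[
2n-1+2\min_p\,(p-2)\lfloor n/p\rfloor,
\]
where $p$ runs over the primes dividing $n(n-1)$ such that $(p,\delta)\ne R$.
\end{theorem}

For example, over $\F_3$ the algebra $\Br_{10}(0)$ has the homology of $\Sigma_{10}$ in all degrees, whereas $\Br_8(0)$ first differs from $\Sigma_8$ in degree $9$. By contrast, an even Temperley--Lieb algebra has trivial homology only when $\delta$ is invertible \cite{BBRS}.

\subsubsection{The homology in all degrees}

In Definition \ref{space} we construct a CW complex $X_n$, with a map to the circle, out of permutohedra and the ways of cutting a single closed component in two. It depends only on $n$ and the family.

\begin{theorem}\label{all}
For all $R$, $\delta$ and $q$,
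\[
\Tor_q^{A_n}(\one,\one)\cong H_q(G_n;R)\oplus H_{q-2n+1}(BK_n\times X_n\times BK_n;\mathcal L).
\]
Here $\mathcal L$ is the local system of rank one over $R[(1+\delta)^{-1}]$ with monodromy $\sgn$ on each copy of $BK_n$ and $1+\delta$ around the circle.
\end{theorem}

Over a field only the case $\delta=0$ is at issue. For this parameter, the first $2n$ unstable groups can be expressed using compact Lie groups.

\begin{corollary}\label{meta}
If $\delta=0$ and $q\le4n-2$, then
\[
\ker\rho_q\cong\bigoplus_{r\ge0}H_{q-2n+1-r}\bigl(B(K_n\times(\Gamma\wr\Sigma_r)\times K_n);\ \sgn\boxtimes\sgn\boxtimes\sgn\bigr).
\]
\end{corollary}

\subsection{The main theorem}

We consider diagrams whose two columns may have different sizes. The following definition is an integral form of the triangular categories of Sam and Snowden \cite{SS}. It expresses the fact that a diagram factors through its left-to-right connections.

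\begin{definition}
Let $S$ be a finite poset, whose elements we call \emph{levels}. An $R$-algebra $B$ is \emph{triangular over $S$} if it is given orthogonal idempotents $e_i$ ($i\in S$) with sum $1$, and subalgebras $B^-,B^+$ containing them, such that:
\begin{enumerate}
\item $e_iB^-e_j=0=e_jB^+e_i$ unless $i\ge j$, and $e_iB^-e_i=e_iB^+e_i=RG_i$ for a group $G_i$;
\item $e_iB^-e_j$ and $e_jB^+e_i$ are free $RG_j$-modules;
\item multiplication $B^-\otimes_{B^0}B^+\to B$ is bijective, where $B^0=\prod_iRG_i$.
\end{enumerate}
\end{definition}

Both $B^-$ and $B^+$ project onto $B^0$, so they act on each $RG_i$. If $v$ is a maximal level, then $RG_v$ is also a quotient of $B$ and a retract of $e_vBe_v$ (Lemma \ref{top}). We use this to regard $RG_v$-modules as modules over these algebras. We write $\BAR$ for the normalised two-sided bar complex relative to the idempotents $e_i$, so that only composable words occur.

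\begin{theorem}\label{main}
Let $B$ be triangular over $\{0<\dots<n\}$, and let $A=e_nBe_n$. Let $T$ be any set of levels containing $n$ such that $e_i\in Be_nB$ for all $i\in T$. Put $e=\sum_{i\in T}e_i$ and
\[
L_{ij}=\mathrm{cone}\bigl(\BAR(e_iBe,\,eBe,\,eBe_j)\longrightarrow e_iBe_j\bigr).
\]
For a right $RG_n$-module $M$ and a left $RG_n$-module $N$, there are split exact sequences
\[
0\to H_{q+1}(\mathcal E)\to\Tor_q^A(M,N)\to\Tor_q^{RG_n}(M,N)\to0,
\]
where $\mathcal E$ has a finite filtration with associated graded quasi-isomorphic to
\[
\bigoplus_{i,j\notin T}(M\lot_{B^-}RG_i)\lot_{RG_i}L_{ij}\lot_{RG_j}(RG_j\lot_{B^+}N).
\]
\end{theorem}

\begin{remark}
The choice $T=\{n\}$ is always allowed, so no idempotents have to be found. Those which do exist remove terms from the sum. Indeed, each algebra treated in the applications of \cite{Boy1} has the form $e_nBe_n$, and a link state $p$ can be viewed as a diagram in some $e_iB^+e_n$. An idempotent generator of its left ideal $e_nBp$ has the form $zp$ with $z\in e_nBe_i$. For a diagram $x\in e_nB^-e_i$ we then have $x(pz)p=xp$, which forces $pz=e_i$. Thus Boyde's hypothesis at level $i$ allows us to put $i$ in $T$. If it holds at all levels, then $\mathcal E$ is acyclic and we recover his conclusion.
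\end{remark}

\subsection{Sketch of methods}

The larger algebra $B$ always has the homology of $G_n$, so the task is to measure the effect of discarding levels. In our three families only level $0$ matters. The correction term then has three factors. The outer two are computed by a Koszul resolution, and each begins in degree $n$, which is why the known range doubles. The middle factor $L_{00}$ is a complex of closed pictures. For Theorems \ref{range} and \ref{exact} we need very little information about it. For Theorem \ref{all} we label the components of a picture, and show that the complex is assembled from connected pictures by shuffling.

\subsection{Discussion}

The complex $L_{00}$ is the non-planar counterpart of the dga of planar loops of \cite{BBRS}. That paper identifies the positive-degree homology of an even Temperley--Lieb algebra with a shift of the homology of this dga, and gives a cobar model for it. Theorem \ref{product} and Proposition \ref{model} are the corresponding statements here, and the authors of \cite{BBRS} anticipated that analogues should exist.

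Several other ideas are borrowed. The cones $L_{ij}$ are the morphism complexes of a Drinfeld quotient \cite{Dri}, and Lemma \ref{top}(1) exhibits a stratifying ideal in the sense of \cite{CPS}. Resolutions like that of Lemma \ref{koszul} are familiar for Brauer categories (see for example \cite{Pow}), and are related to the complexes of \cite{Sro,Boy2,BBRS}. Factorisation categories of the circle were studied by Steinebrunner \cite{Ste1,Ste2}, and our proof of Lemma \ref{circle} follows his approach. The relation between permutohedra and cobar constructions goes back to Milgram \cite{Mil}, and $X_n$ is modelled on the construction of Barratt and Eccles \cite{BE}.

There are two limitations. Theorem \ref{main} assumes a triangular structure, which an arbitrary subalgebra spanned by diagrams need not have. Also, when the correction term in Theorem \ref{all} is nonzero, we do not extract a closed formula for its Betti numbers.

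\subsection{Organisation}

Section \ref{algebras} defines the algebras. Section \ref{triangular} proves Theorem \ref{main}, and Section \ref{special} specialises it to our three families. Theorems \ref{range} and \ref{exact} are proved in Section \ref{ranges}. Theorem \ref{all} and Corollary \ref{meta} are proved in Section \ref{degrees}.

\section{The algebras}\label{algebras}

Each family has a set $V_j$ of nodes for every $j\ge0$. A \emph{diagram from $i$ to $j$} is a partition of $V_i\sqcup V_j$ into blocks, with $V_i$ drawn on the left and $V_j$ on the right.
\begin{itemize}
\item In the Brauer family, $|V_j|=2j$ and every block has two elements.
\item In the walled Brauer family, $V_j$ has $j$ nodes on each side of a horizontal wall. Every block has two elements, and it crosses the wall if and only if it lies in a single column.
\item In the partition family, $|V_j|=j$ and all partitions are allowed.
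\end{itemize}
To multiply composable diagrams, concatenate them and replace each component which meets neither outer column by a factor of $\delta$. All other products are zero. Let $B_n$ be the algebra with basis the diagrams between levels $0,\dots,n$, and let $e_j$ be the identity diagram at level $j$. Then $A_n=e_nB_ne_n$.

\begin{lemma}\label{examples}
The algebra $B=B_n$ is triangular, and $e_j\in Be_nB$ for $1\le j\le n$.
\end{lemma}

\begin{proof}
Let $B^-$ be spanned by the diagrams whose right nodes lie in distinct blocks, each of which meets the left column. Let $B^+$ be its mirror image. These are subalgebras, and products within them create no closed components. The permutation group $G_j$ acts freely on the diagrams in $e_iB^-e_j$ and in $e_jB^+e_i$. Factorising a diagram into a diagram of $B^-$ followed by one of $B^+$ amounts to numbering its left-to-right blocks by the appropriate $V_j$. This can be done uniquely up to $G_j$, so $B$ is triangular.

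For the second claim it suffices to factor $e_j=xy$ through level $j+1$ when $j\ge1$. Choose $c\in V_j$. For partitions, let $x$ be the identity with the new right node added to the block of $c$, and let $y$ be its mirror image. In the other families, let $a,b$ be the new nodes, with $b$ on the same side of the wall as $c$ if there is a wall. Let $x$ be the identity together with the block $\{a,b\}$. Let $y$ join $a$ to the left copy of $c$, join $b$ to the right copy of $c$, and be the identity elsewhere.
\end{proof}

Fix a diagram $u_j$ from $j$ to $0$ with $j$ blocks. Thus $u_j$ is a matching in the first two families, and consists of singletons in the third. Its stabiliser in $G_j$ is $K_j$, and $\sgn$ is the sign of the permutation induced on its blocks.

\section{Idempotents and triangular algebras}\label{triangular}

\begin{lemma}\label{top}
Let $B$ be triangular, let $v$ be a maximal level, and put $f=1-e_v$.
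\begin{enumerate}
\item The complex $\BAR(Bf,fBf,fB)$ is a resolution of $BfB$, and $B/BfB=RG_v$.
\item Let $M$ be a right $RG_v$-module. If $P\to M$ is a projective resolution over $B^-$, then $P\otimes_{B^-}B\to M$ is a projective resolution over $B$. The same holds for left modules, with $B^+$ in place of $B^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C=fBf$ and $C^\pm=fB^\pm f$. Since $v$ is maximal, $fB^-=C^-$ and $B^+f=C^+$. Hence
\[
C=C^-\otimes_{B^0}C^+,\qquad Bf=B^-f\otimes_{B^0}C^+,\qquad fB=C\otimes_{C^+}fB^+.
\]
The first two of these are projective right $C^+$-modules, so
\[
Bf\lot_CfB\simeq Bf\otimes_{C^+}fB^+=B^-f\otimes_{B^0}fB^+.
\]
Multiplication embeds this in $B$, with complement $B^-e_v\otimes_{RG_v}e_vB^+=RG_v$. This proves (1).

For (2), note that $B=B^-\otimes_{B^0}B^+$ is a projective left $B^-$-module, and that $M\otimes_{B^-}B=M\otimes_{RG_v}e_vB^+=M$. The other side is symmetric.
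\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose projective resolutions $P\to M$ over $B^-$ and $P'\to N$ over $B^+$, and put
\[
Q=\mathrm{cone}\bigl(\BAR(Be,eBe,eB)\to B\bigr),\qquad\mathcal E=P\otimes_{B^-}Q\otimes_{B^+}P'.
\]
By Lemma \ref{top}(2), $\widetilde P=P\otimes_{B^-}B$ and $\widetilde P'=B\otimes_{B^+}P'$ are projective resolutions over $B$. The complex $\mathcal E$ is the cone of
\[
\BAR(\widetilde Pe,\,eBe,\,e\widetilde P')\longrightarrow\widetilde P\otimes_B\widetilde P',
\]
and this map induces the second of the change of rings maps
\[
\Tor^A_*(M,N)\to\Tor^{eBe}_*(M,N)\to\Tor^B_*(M,N)\to\Tor^{RG_n}_*(M,N).
\]
The first is an isomorphism by Morita invariance, because $e_n$ generates the unit ideal of $eBe$. For the third, note that $B^-e_n=RG_n$. A projective resolution of $N$ over $RG_n$ is therefore also one over $B^-$, and Lemma \ref{top}(2) gives $\Tor_*^B(M,N)\cong\Tor_*^{B^-}(M,N)\cong\Tor_*^{RG_n}(M,N)$. The composite of all three maps is split by the inclusion $RG_n\subset A$. The long exact sequence of the cone thus breaks into the required split sequences.

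Filter $Q$ by the $(B^-,B^+)$-subbimodules $\bigoplus_{i+j\ge k}e_iQe_j$. The associated graded is $\bigoplus_{i,j}L_{ij}$, with $B^\pm$ acting through $B^0$. The associated graded of $\mathcal E$ is therefore
\[
\bigoplus_{i,j}(P\otimes_{B^-}RG_i)\otimes_{RG_i}L_{ij}\otimes_{RG_j}(RG_j\otimes_{B^+}P').
\]
The outer factors are complexes of projectives over the group rings, so these tensor products are derived. If $i\in T$, then $e_iBe$ is a summand of $eBe$, and $L_{ij}$ is acyclic. The same holds if $j\in T$.
\end{proof}

In Section \ref{degrees} we will also need to know the effect of discarding a maximal level.

\begin{lemma}\label{excision}
In the setting of Lemma \ref{top}, let $U$ and $U'$ be a right and a left $B$-module, both free over $R$. There is a natural zigzag of quasi-isomorphisms
\[
\frac{\BAR(U,B,U')}{\BAR(Uf,fBf,fU')}\simeq\BAR(U,B^+,RG_v)\otimes_{RG_v}\BAR(RG_v,B^-,U').
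\]
The right hand side involves only the levels $i\le v$.
\end{lemma}

\begin{proof}
By Lemma \ref{top}(1), $Q'=\BAR(B,B,B)/\BAR(Bf,fBf,fB)$ is a resolution of $RG_v$ by sums of bimodules $Be_i\otimes_Re_jB$. The left hand side of the statement is $U\otimes_BQ'\otimes_BU'$. If $P,P'$ are the bar resolutions of $U,U'$ over $B$, we have quasi-isomorphisms
\[
U\otimes_BQ'\otimes_BU'\longleftarrow P\otimes_BQ'\otimes_BP'\longrightarrow P\otimes_BRG_v\otimes_BP'.
\]
The last complex is $\BAR(U,B,RG_v)\otimes_{RG_v}\BAR(RG_v,B,U')$. By Lemma \ref{top}(2), the inclusions of $B^+$ and $B^-$ induce quasi-isomorphisms into the respective factors, all of which are complexes of projective $RG_v$-modules. The final assertion holds because levels increase along a word in $B^+$ and decrease along a word in $B^-$.
\end{proof}

\section{Specialisation to diagram algebras}\label{special}

Take $B=B_n$ and $T=\{1,\dots,n\}$. Write $R_0$ for the $B^\pm$-module $RG_0=R$, which is supported at level $0$.

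\begin{lemma}\label{koszul}
Let $\Delta_j=B^-e_j\otimes_{RK_j}\sgn$. There is an exact sequence of left $B^-$-modules
\[
0\to\Delta_n\to\dots\to\Delta_0\to R_0\to0.
\]
Consequently $M\lot_{B^-}R_0\simeq(M\lot_{RK_n}\sgn)[n]$ for every right $RG_n$-module $M$.
\end{lemma}

\begin{proof}
A diagram $x\in e_iB^-e_j$ gives a diagram $xu_j$ from $i$ to $0$, together with an ordered list of $j$ marked blocks, namely those coming from $u_j$. This identifies $e_i\Delta_j$ with the module spanned by diagrams from $i$ to $0$ with $j$ marked blocks, where reordering the marks multiplies by the sign. Define the differential to be the alternating sum of the ways of removing a mark. It is $B^-$-linear, because left multiplication by a diagram of $B^-$ never merges blocks.

At level $i$ the complex splits according to the underlying diagram. For $i>0$, each summand is the augmented chain complex of the simplex on a nonempty set of blocks, and so is exact. At level $0$ we get $R$ in degree $0$.

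Finally, $B^-e_j$ is projective over $B^-$ and free over $RK_j$, so $M\lot_{B^-}\Delta_j\simeq Me_j\lot_{RK_j}\sgn$. This vanishes for $j<n$.
\end{proof}

We next describe $L=L_{00}$. A \emph{picture with $p$ columns} is a composable word $(x_0|\cdots|x_p)$ of diagrams from level $0$ to level $0$, whose $p$ intermediate levels lie in $\{1,\dots,n\}$. Its \emph{components} are those obtained by gluing all its letters together. It is \emph{degenerate} if some $x_t$ with $0<t<p$ is an identity. In degree $p$, the complex $L$ is spanned by the pictures with $p$ columns, modulo the degenerate ones. The differential is $\sum_{t=1}^p(-1)^{t-1}d_t$, where $d_t$ erases the $t$-th column by multiplying $x_{t-1}$ and $x_t$.

As in \cite{BBRS}, juxtaposition makes $L$ a differential graded algebra:
\[
(x_0|\cdots|x_p)(x'_0|\cdots|x'_{p'})=(x_0|\cdots|x_px'_0|\cdots|x'_{p'}).
\]
A picture with one column and $k\ge1$ components has boundary $\delta^k$, and $k=1$ occurs. Using multiplication by such a connected picture as a homotopy, we see that
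\begin{equation}\label{null}
H_0(L)=R/(\delta),\quad\text{and multiplication by $\delta$ on $L$ is null-homotopic.}
\end{equation}

\begin{theorem}\label{product}
For $RG_n$-modules $M$ and $N$, the kernel of the split surjection $\Tor_q^{A_n}(M,N)\to\Tor_q^{RG_n}(M,N)$ is
\[
H_{q-2n+1}\bigl((M\lot_{RK_n}\sgn)\lot_RL\lot_R(\sgn\lot_{RK_n}N)\bigr).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{examples}, Theorem \ref{main} applies, and the sum has the single term $i=j=0$. Apply Lemma \ref{koszul} and its mirror image to the outer factors.
\end{proof}

\section{Applications: Sharp ranges}\label{ranges}

Let $D$ be the standard complex computing $H_*(K_n;\sgn)$ over $R$. Theorem \ref{product} gives
\begin{equation}\label{kernel}
\ker\rho_q\cong H_{q-2n+1}(D\otimes L\otimes D).
\end{equation}

\begin{proof}[Proof of Theorem \ref{range}]
The group \eqref{kernel} vanishes for $q\le2n-2$. For $q=2n-1$ it is $H_0(D)\otimes R/(\delta)\otimes H_0(D)$. Now $H_0(D)$ is $R$ if $n=1$, and $R/(2)$ if $n\ge2$.
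\end{proof}

\begin{lemma}\label{sign}
Let $n\ge2$, and let $R=\F$ be a field. Then $H_*(K_n;\sgn)\ne0$ if and only if $\F$ has prime characteristic $p$ dividing $n(n-1)$. In that case the first nonzero group is in degree $(p-2)\lfloor n/p\rfloor$.
\end{lemma}

\begin{proof}
Characteristics $0$ and $2$ are immediate, so let $p$ be odd. The kernel of $K_n\to\Sigma_n$ is a $2$-group, so we may replace $K_n$ by $\Sigma_n$.

We use the homology of the free $E_\infty$-algebra on a class $x$ of degree $1$ \cite[Part I, \S4]{CLM}. Giving $H_i(\Sigma_n;\sgn)$ weight $n$ and degree $n+i$, the sum of these groups over all $n\ge0$ and $i$ is a free graded-commutative algebra. Its generators are:
\begin{itemize}
\item the class $x$, of weight $1$;
\item the classes $\beta^\epsilon Q^kx$ with $k\ge1$ and $\epsilon\in\{0,1\}$;
\item certain classes $\beta^\epsilon Q^kz$, where $z\neq x$ is a generator and $2k>|z|$.
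\end{itemize}
The operation $\beta^\epsilon Q^k$ multiplies weight by $p$ and adds $2k(p-1)-\epsilon$ to the degree. A generator of the third kind therefore has degree at least $p|z|+p-2>p|z|$. It follows that, among the generators other than $x$, the ratio of degree to weight is least for $y=\beta Q^1x$, which has weight $p$ and even degree $2p-2$.

Write $n=ap+b$ with $0\le b<p$. Since $x^2=0$ and all other generators have weight divisible by $p$, the part of weight $n$ vanishes unless $b\le1$. When $b\le1$, its lowest class is $x^by^a$, of degree $n+a(p-2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
The case $n=1$ follows from \eqref{null}, \eqref{kernel} and Theorem \ref{range}, so let $n\ge2$. The complex $Z=D\otimes L\otimes D$ is bounded below and finitely generated free in each degree, and its formation commutes with base change. Its lowest nonzero homology group, if there is one, is therefore finitely generated and commutes with base change. By Nakayama's lemma, the lowest degree in which $Z$ has homology is the minimum of the corresponding degrees for $Z\otimes\F$, where $\F$ runs over the residue fields at maximal ideals.

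If $\delta\ne0$ in $\F$, then $Z\otimes\F$ is acyclic by \eqref{null}. If $\delta=0$ in $\F$, then $H_0(L\otimes\F)=\F$. By Lemma \ref{sign} and the K\"unneth theorem, $Z\otimes\F$ then has homology exactly when the characteristic is a prime $p$ dividing $n(n-1)$, and this homology starts in degree $2(p-2)\lfloor n/p\rfloor$. A residue field of characteristic $p$ in which $\delta$ vanishes exists exactly when $(p,\delta)\ne R$. The result follows from \eqref{kernel}.
\end{proof}

\section{Applications: The homology in all degrees}\label{degrees}

It remains to identify $L$. We write $C_*$ for cellular chains with coefficients in $R$, and we use the Koszul sign rule throughout.

\subsection{The spaces}

Consider the following finite category. Its objects are the connected one-column pictures $(w|u)$ whose column has level at most $m$. A morphism $(w|u)\to(w'|u')$ is a diagram $a$ such that $wa=w'$ and $au'=u$, with no closed components formed in either product. Composition is concatenation. Let $W_m$ be its classifying space, so that $\emptyset=W_0\subset W_1\subset\cdots$, and let $W_\infty$ be the union. The $(p-1)$-simplices of $W_m$ are exactly the connected pictures with $p$ columns and all levels at most $m$. The face maps erase columns.

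For a finite set $I$, let $\Pi(I)$ be the permutohedron, whose faces correspond to the ordered partitions of $I$. We realise it as the nerve of the poset of these partitions, but take its faces as the cells. Restriction of partitions then gives functorial cellular maps $\Pi(I)\to\Pi(J)$ for $J\subset I$. Let $E(I)$ be the nerve of the groupoid whose objects are the total orders on $I$, with one morphism between any two. It is contractible, the permutations of $I$ act freely on it, and it too has restriction maps. We abbreviate the set $\{1,\dots,r\}$ to $r$.

\begin{definition}\label{space}
Let $Y_n(I)\subset\Pi(I)\times W_n^I$ be the union of the subcomplexes $F\times\prod_{i\in I}W_{m_i}$, where $F$ is a closed face and $\sum_{i\in J}m_i\le n$ for every part $J$ of the corresponding partition. Put
\[
X_n=\Bigl(\coprod_{r\ge0}\bigl([0,1]^r\times Y_n(r)\times E(r)\bigr)/\Sigma_r\Bigr)\Big/\sim,
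\]
where a point whose $i$-th cube coordinate is $0$ or $1$ is identified with the point obtained by forgetting $i$ in all three factors. The sum of the cube coordinates defines a map $X_n\to\mathbb R/\mathbb Z$.
\end{definition}

\subsection{Labelled pictures}

A \emph{labelled complex} $Z$ consists of non-negatively graded modules $Z(I)$, functorial in bijections of finite sets, and natural maps $d_{I,J}\colon Z(I)\to Z(J)$ of degree $-1$ for $J\subset I$, which make each $\bigoplus_{J\subset I}Z(J)$ a chain complex. Its \emph{realisation} is
\[
\|Z\|=\bigoplus_{r\ge0}\bigl(Z(r)\otimes C_*E(r)\bigr)_{\Sigma_r},
\]
with differential
\[
d(z\otimes\omega)=\sum_Jd_{r,J}z\otimes\omega|_J+(-1)^{|z|}z\otimes d\omega.
\]
A map of labelled complexes is an \emph{equivalence} if it is a quasi-isomorphism on each $(Z(I),d_{I,I})$. Filtering by $r$ shows that an equivalence induces a quasi-isomorphism of realisations.

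We need two labelled versions of $L$. Let $L'(I)$ be spanned by the pictures whose components are labelled bijectively by $I$. Let $L''(I)$ be spanned by the composable words of $I$-tuples of diagrams, from $0\in\N^I$ to itself, such that every intermediate level $(m_i)$ satisfies $1\le\sum_im_i\le n$, and such that for each $i$ the $i$-th coordinates glue to a single component. In both cases we divide by the degenerate words, and use the differential of $L$, dropping the label of any component which is replaced by $\delta$. Juxtaposition defines products $L''(J)\otimes L''(J')\to L''(J\sqcup J')$.

Restricting a picture to each of its components, and renumbering the nodes in order, defines a map $L'\to L''$.

\begin{lemma}\label{labels}
There are quasi-isomorphisms $L\leftarrow\|L'\|\to\|L''\|$.
\end{lemma}

\begin{proof}
The first map forgets the labels and applies the augmentation of $C_*E(r)$. Filter by the number of components. Since $\Sigma_r$ acts freely on labellings, the map is a quasi-isomorphism on each graded piece.

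For the second, we show that $L'\to L''$ is an equivalence. The maps $d_{I,I}$ do not depend on $\delta$, so take $\delta=0$, and let $I\ne\emptyset$. Consider the linear category whose objects are the sets $V_j$, for $1\le j\le n$, coloured by $I$ so that each colour class is a copy of some $V_m$. Its morphisms are spanned by the diagrams with monochrome blocks. Separating the colours is an equivalence from this category to the category of $I$-tuples of diagrams between levels with $1\le\sum m_i\le n$. It therefore induces a quasi-isomorphism of bar complexes, with coefficients in the diagrams from and to level $0$. These complexes split according to the number of components of each colour. Up to a shift, $L'(I)$ and $L''(I)$ are the summands in which all these numbers equal $1$.
\end{proof}

\subsection{A model built from connected pictures}

Let $\Lambda(I)$ have as basis the words $y_{J_1}\cdots y_{J_k}$, one for each ordered partition of $I$, where $|y_J|=2|J|-1$. Make $\Lambda$ a labelled complex using the derivation
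\[
dy_{\{i\}}=\delta,\qquad dy_J=\sum_{J=J'\sqcup J''}y_{J'}y_{J''}\quad(|J|\ge2),
\]
where the sum is over ordered pairs of nonempty sets. The generators have odd degree, so the terms of $d^2y_J$ cancel in pairs.

Then $I\mapsto\Lambda(I)\otimes C_*(W_n)^{\otimes I}$ is a labelled complex, where on dropping a label we apply the augmentation to the corresponding factor. Let $\Omega(I)$ be the sum of its submodules $y_{J_1}\cdots y_{J_k}\otimes\bigotimes_iC_*(W_{m_i})$ for which $\sum_{i\in J_a}m_i\le n$ for all $a$. This defines a labelled subcomplex $\Omega$.

\begin{proposition}\label{model}
There is an equivalence $\Omega\to L''$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\Omega$ as a cobar construction.} We regard a word $[x_0|\cdots|x_p]$ as having degree $p+1$, and give words the bar differential $b=\sum_{t=1}^p(-1)^td_t$. When $\delta=0$, the connected pictures then span a copy of $C_*(W_n)[2]$, after multiplying each $k$-simplex by $(-1)^k$.

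For $J\ne\emptyset$, let $\mathcal F(J)$ be the sum of the complexes $\bigotimes_{i\in J}C_*(W_{m_i})[2]$ with $\sum m_i\le n$. Write $\partial$ for its differential. Splitting $J$ into two nonempty sets in all ways gives a coproduct $\Delta c=\sum c'\otimes c''$. The summand of $\Omega(J)$ belonging to $y_J$ is the desuspension $s^{-1}\mathcal F(J)$. Thus $\Omega$ is freely generated by these modules under products with disjoint labels, and
\begin{equation}\label{cobar}
d(s^{-1}c)=-s^{-1}\partial c+\sum(-1)^{|c'|}\,s^{-1}c'\cdot s^{-1}c''+\delta\,\epsilon(c).
\end{equation}
Here $\epsilon$ is $1$ on a single connected picture with one column, and $0$ on all other basis elements.

\emph{Step 2: the map.} Let $\mathcal T$ be spanned by the nonempty composable words of $I$-tuples of diagrams from $0$ to $0$, with all levels of total at most $n$ and with at most one component of each colour. We now allow empty columns and identity letters. Let $\Delta$ on $\mathcal T$ be the sum of the ways to cut a word at an empty column. Define $\pi\colon\mathcal T\to\bigoplus_{J\subset I}L''(J)$, of degree $-1$, by sending a word without empty columns to its class, and all other words to zero. In particular $\pi[e_0]=1$. Writing $\mu$ for juxtaposition, we have
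\begin{equation}\label{twist}
d\pi+\pi b=\mu(\pi\otimes\pi)\Delta.
\end{equation}
Indeed, both sides vanish on a word unless it has exactly one empty column. If that is column $t$, then both sides are $(-1)^t$ times the result of erasing it.

Given words $z_i$ of diagrams from $0$ to $0$, for $i\in J$, let $\mathrm{sh}(\bigotimes z_i)$ be their shuffle product. This is the signed sum of all interleavings of their letters, where a letter of $z_i$ is placed in coordinate $i$, with identity diagrams in the other coordinates. Letters in different coordinates commute, so $\mathrm{sh}$ commutes with $b$. If the $z_i$ are connected pictures, then a column of an interleaving is empty exactly when each $z_i$ has either finished or not yet begun. Hence $\mathrm{sh}$ also commutes with $\Delta$ on such tensors.

The composite $\tau=\pi\circ\mathrm{sh}$ vanishes if some $z_i$ is degenerate, so it defines a map $\mathcal F(J)\to L''(J)$. The only difference between $b$ and $\partial$ on these tensors comes from the terms $b[w|u]=-\delta[e_0]$. If $|J|\ge2$, then an interleaving involving $[e_0]$ has an identity letter, which is either internal or adjacent to an empty column. It is therefore killed by $\pi$. If $|J|=1$, then the term contributes $\delta$ to $d\tau$. Thus \eqref{twist} gives
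\[
d\tau(c)=-\tau(\partial c)+\sum(-1)^{|c'|}\tau(c')\tau(c'')+\delta\,\epsilon(c).
\]
Comparing with \eqref{cobar}, we see that $s^{-1}c\mapsto\tau(c)$ extends multiplicatively to a map of labelled complexes $\varphi\colon\Omega\to L''$.

\emph{Step 3: reduction to the shuffle map.} To prove that $\varphi$ is an equivalence we may take $\delta=0$. Everything is then defined over $\mathbb Z$ and finitely generated free in each degree, so we may also take $R$ to be a field.

Let $S\subset\N^I$ be finite, nonempty and downward closed. The $I$-tuples of diagrams between levels in $S$ span a triangular algebra $B_S$, by Lemma \ref{examples} in each coordinate. Since $\delta=0$, the module $R_0$ is defined over all of $B_S$. Put $C(S)=\BAR(R_0,B_S,R_0)$. It is graded by the number of components of each colour, and we call the part where all these numbers are $1$ \emph{multilinear}.

Let $S_n=\{(m_i):\sum m_i\le n\}$. Regard $\bigoplus_{J\subset I}L''(J)$ as a connected $\N^I$-graded algebra, in which products with overlapping labels are zero. Cutting words at their empty columns identifies the multilinear part of $C(S_n)$ with that of the bar construction of this algebra, and $\pi$ with the universal twisting cochain. So $\varphi$ is the cobar construction of $\mathrm{sh}$, followed by the bar--cobar counit. The counit is a quasi-isomorphism \cite[\S2.3]{LV}. For fixed $I$, the cobar construction has a finite filtration by the number of factors. It therefore suffices to show, for all nonempty $I$, that $\mathrm{sh}$ is a quasi-isomorphism from $\mathcal F(I)$ to the multilinear part of $C(S_n)$.

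\emph{Step 4: the shuffle map.} Write $C(m)=\BAR(R_0,B_m,R_0)$, and let $C'(S)$ be the sum of the subcomplexes $\bigotimes_iC(m_i)$ over $(m_i)\in S$. The multilinear part of $C'(S_n)$ is $\mathcal F(I)$. We prove that $\mathrm{sh}\colon C'(S)\to C(S)$ is a quasi-isomorphism for every $S$, by induction on $|S|$.

If $S$ has a greatest element $(m_i)$, then $B_S=\bigotimes_iB_{m_i}$, and this is the Eilenberg--Zilber theorem. Otherwise choose a maximal $v\in S$, and consider the maps
\[
\frac{C'(S_{\le v})}{C'(S_{<v})}\longrightarrow\frac{C'(S)}{C'(S\setminus v)},\qquad
\frac{C(S_{\le v})}{C(S_{<v})}\longrightarrow\frac{C(S)}{C(S\setminus v)}.
\]
The first is an isomorphism, since both sides have as basis the tensors whose $i$-th factor has greatest level exactly $v_i$ for every $i$. The second is a quasi-isomorphism by Lemma \ref{excision}. The sets $S_{\le v}$, $S_{<v}$ and $S\setminus v$ are all nonempty and smaller than $S$, so the five lemma completes the induction.
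\end{proof}

\subsection{Proof of Theorem \ref{all}}

Let $\det(I)$ be the top exterior power on classes $\theta_i$ ($i\in I$) of degree $1$. Let $f_i$ denote the map on cellular chains induced by forgetting $i$.

\begin{lemma}\label{perm}
There are natural isomorphisms of complexes $(\Lambda(I),d_{I,I})\cong\det(I)\otimes C_*\Pi(I)$, under which $d_{I,I\setminus i}$ becomes $\delta\,(\partial/\partial\theta_i)\otimes f_i$.
\end{lemma}

\begin{proof}
It suffices to work over $\mathbb Z$ with $\delta=1$. The basis of $\Lambda(I)$ is indexed by the faces of $\Pi(I)$, and $d_{I,I}$ sends a face to a signed sum of all its facets. Send $y_{\{i_1\}}\cdots y_{\{i_r\}}$ to $\theta_{i_1}\cdots\theta_{i_r}$ tensored with the corresponding vertex. The two ends of each edge then occur with opposite signs. On a regular CW complex, any such system of signs with $d^2=0$ comes from a unique choice of orientations of the positive-dimensional cells \cite[Chapter IX, \S7]{Mas}. This gives the isomorphism, and its uniqueness makes it natural.

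The two maps in the last assertion anticommute with the differentials and agree on vertices. Both send a face to a multiple of its image in $\Pi(I\setminus i)$. By induction on dimension, their difference on a face of positive dimension is a cycle which is a multiple of a single face of that dimension. It is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Put $R'=R[(1+\delta)^{-1}]$. By \eqref{null}, $L\to L\otimes R'$ is a quasi-isomorphism. By Lemma \ref{labels} and Proposition \ref{model}, $L\simeq\|\Omega\|$. By Lemma \ref{perm},
\begin{equation}\label{cells}
\|\Omega\|=\bigoplus_{r\ge0}\bigl(\det(r)\otimes C_*Y_n(r)\otimes C_*E(r)\bigr)_{\Sigma_r},
\end{equation}
where the differential is the cellular one plus $\delta\sum_i(\partial/\partial\theta_i)\otimes f_i\otimes f_i$.

The cells of $X_n$ are the $\Sigma_r$-orbits of products of the open cube $(0,1)^r$, a cell of $Y_n(r)$ and a cell of $E(r)$. Take coefficients in $R'$, with monodromy $1+\delta$ around the circle. The two faces of the cube in the $i$-th direction are both attached by forgetting $i$, and together they contribute the coefficient $(1+\delta)-1=\delta$. Hence the twisted cellular chain complex of $X_n$ is $\|\Omega\|\otimes R'$, which is quasi-isomorphic to $L$. Substituting into \eqref{kernel} gives the theorem.
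\end{proof}

\subsection{Proof of Corollary \ref{meta}}

\begin{lemma}\label{connect}
We have $H_k(W_m,W_{m-1})=0$ for $k<2m-2$. In the partition family, $W_m$ has the homology of a point for every $m\ge1$.
\end{lemma}

\begin{proof}
Take $\delta=0$. The one-component part of $C(m)/C(m-1)$ is $C_*(W_m,W_{m-1})[2]$. By Lemma \ref{excision},
\[
C(m)/C(m-1)\simeq\BAR(R_0,B_m^+,RG_m)\otimes_{RG_m}\BAR(RG_m,B_m^-,R_0).
\]
Both factors are complexes of free $RG_m$-modules, with homology only in degree $m$ by Lemma \ref{koszul}. This proves the first claim.

The maps in the zigzag are inclusions, projections and multiplications of adjacent letters, so they preserve the number of components. The second factor splits according to the product $u$ of the letters, which is a diagram from $m$ to $0$. The resolution of Lemma \ref{koszul} is graded in the same way, and it shows that only the summands with $u\in G_mu_m$ have homology. The same applies to the first factor. For partitions, $u_m$ is fixed by $G_m$, and gluing it to its mirror image gives $m$ components. So $H_*(W_m,W_{m-1})=0$ for $m\ge2$, while $W_1$ is a point.
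\end{proof}

\begin{lemma}\label{circle}
The spaces $W_\infty$ and $B\Gamma$ are joined by a zigzag of homology isomorphisms.
\end{lemma}

\begin{proof}
For partitions this follows from Lemma \ref{connect}. In the other families, let $\mathcal N_p$ be the space of chains $U_0\subset\dots\subset U_p$ in $S^1$ of the following kind. Each $U_t$ is a nonempty finite union of disjoint closed arcs, it lies in the interior of the next, and its endpoints are numbered by some $V_j$. In the walled case, the initial endpoints are numbered by the nodes above the wall. These spaces form a semisimplicial $\Gamma$-space.

Cutting the circle at all the endpoints gives a connected picture with $p+1$ columns. The chains giving a fixed picture are parametrised by the position of one node, the direction of travel (in the Brauer case only) and the lengths of the edges. So they form a copy of $\Gamma$ times an open simplex. It follows that the homotopy orbit space $|\mathcal N_\bullet|_{h\Gamma}$ is weakly equivalent to $W_\infty$. It remains to show that $|\mathcal N_\bullet|$ has the homology of a point.

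For a nonempty finite set $\Theta\subset S^1$, let $\mathcal N_\bullet^\Theta$ consist of the chains with $\Theta$ in the interior of $U_0$. A cycle in its total singular complex is supported on compact sets. There is therefore a fixed union of small arcs around $\Theta$ which lies in the interior of every $U_0$ occurring in the cycle. Placing this union at the start of each chain cones off the cycle, so $|\mathcal N_\bullet^\Theta|$ has the homology of a point.

The spaces $\mathcal N_p^{\{z\}}$, for $z\in S^1$, form an open cover of $\mathcal N_p$, and their finite intersections are the $\mathcal N_p^\Theta$. By the Mayer--Vietoris spectral sequence, $|\mathcal N_\bullet|$ has the homology of the full simplex on the set $S^1$, which is contractible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{meta}]
For $\delta=0$, the decomposition \eqref{cells} is a direct sum of complexes. We compare $Y_n(r)$ with $\Pi(r)\times W_\infty^r$. The relative chain complex has a filtration whose quotients are sums of complexes $\bigotimes_iC_*(W_{m_i},W_{m_i-1})[\dim F]$, where some part $J$ of the face $F$ has $\sum_{i\in J}m_i\ge n+1$. By Lemma \ref{connect}, after tensoring with $\det(r)$ the homology of such a complex vanishes below degree
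\[
r+\dim F+\sum_i(2m_i-2)=\sum_J\Bigl(2\sum_{i\in J}m_i-1\Bigr)\ge2n+1,
\]
where $J$ runs over the parts of $F$. Replacing each $Y_n(r)$ by $\Pi(r)\times W_\infty^r$ therefore leaves the homology of $D\otimes\|\Omega\|\otimes D$ unchanged in degrees at most $2n-1$. After this replacement, Lemma \ref{circle} shows that the $r$-th summand of \eqref{cells} is quasi-isomorphic to $C_*(B(\Gamma\wr\Sigma_r);\sgn)[r]$. Since $q-2n+1\le2n-1$, the result follows from \eqref{kernel}.
\end{proof}

\begin{thebibliography}{BBRS25}

\bibitem[BE74]{BE} M. G. Barratt and P. J. Eccles, \emph{$\Gamma^+$-structures I: a free group functor for stable homotopy theory}, Topology 13 (1974).

\bibitem[BBRS25]{BBRS} R. Boyd, G. Boyde, O. Randal-Williams and R. J. Sroka, \emph{Even Temperley--Lieb algebras and the dga of planar loops}, arXiv:2511.08550.

\bibitem[BHP21]{BHP1} R. Boyd, R. Hepworth and P. Patzt, \emph{The homology of the Brauer algebras}, Selecta Math. (N.S.) 27 (2021), Paper No. 85.

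\bibitem[BHP23]{BHP2} R. Boyd, R. Hepworth and P. Patzt, \emph{The homology of the partition algebras}, Pacific J. Math. 327 (2023), 1--27.

\bibitem[Boy22]{Boy1} G. Boyde, \emph{Idempotents and homology of diagram algebras}, arXiv:2212.01826.

\bibitem[Boy23]{Boy2} G. Boyde, \emph{Stable homology isomorphisms for the partition and Jones annular algebras}, arXiv:2308.03214.

\bibitem[CPS96]{CPS} E. Cline, B. Parshall and L. Scott, \emph{Stratifying endomorphism algebras}, Mem. Amer. Math. Soc. 124 (1996).

\bibitem[CLM76]{CLM} F. R. Cohen, T. J. Lada and J. P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem[Dri04]{Dri} V. Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004), 643--691.

\bibitem[FG24]{FG} A. Fisher and D. Graves, \emph{Cohomology of rook-Brauer algebras and their subalgebras}, arXiv:2412.14887.

\bibitem[LV12]{LV} J.-L. Loday and B. Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

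\bibitem[Mas91]{Mas} W. S. Massey, \emph{A basic course in algebraic topology}, Grad. Texts in Math. 127, Springer, 1991.

\bibitem[Mil66]{Mil} R. J. Milgram, \emph{Iterated loop spaces}, Ann. of Math. 84 (1966), 386--403.

\bibitem[Pow26]{Pow} G. Powell, \emph{Relating Brauer categories, Koszul complexes, and graph complexes}, arXiv:2604.13750.

\bibitem[SS20]{SS} S. V Sam and A. Snowden, \emph{The representation theory of Brauer categories I: triangular categories}, arXiv:2006.04328.

\bibitem[Sro24]{Sro} R. J. Sroka, \emph{The homology of a Temperley--Lieb algebra on an odd number of strands}, Algebr. Geom. Topol. 24 (2024), 3527--3542.

\bibitem[Ste20]{Ste1} J. Steinebrunner, \emph{The classifying space of the one-dimensional bordism category and a cobordism model for TC of spaces}, arXiv:2004.14902.

\bibitem[Ste21]{Ste2} J. Steinebrunner, \emph{The surface category and tropical curves}, arXiv:2111.14757.

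\end{thebibliography}

\end{document}
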